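\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}

\begin{document}

\title[Frequencies of the thin obstacle problem]{On the frequency spectrum of the thin obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the frequencies of homogeneous solutions of the thin obstacle problem, for every fractional order $0<s<1$. In dimension three, the frequencies lying between an odd integer and the next even one are shown to fill out a fixed band as the integer grows. In particular, the conjecture that only the planar frequencies occur, disproved for $s=1/2$ by Franceschini and Savin, fails for every $s$. In each dimension we find the exact order of the gaps at both ends of these clusters, and we also give lower bounds for the gaps which do not depend on the dimension. Finally, for $s\ge 1/2$ it is proved that no single dimension produces all frequencies. The main tool is the secular function of the Robin problem on the hemisphere.
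\end{abstract}
\maketitle

\section{Introduction}

\subsection{The thin obstacle problem}
Fix $0<s<1$, and write points of $\R^{n+1}$ as $(x,y)$ with $x\in\R^n$. The thin obstacle problem asks for a function $u$, even in $y$, such that
\begin{equation}\label{top}
u(x,0)\ge 0,\qquad \operatorname{div}\big(|y|^{1-2s}\nabla u\big)\le 0,
\end{equation}
with equality in the second condition away from the contact set $\{y=0,\ u=0\}$. For $s=1/2$ this is the Signorini problem, and in general it is the local model for the obstacle problem for $(-\Delta)^s$ \cite{CSS}. A number $\nu>0$ is a \emph{frequency} if there is a nonzero solution which is homogeneous of degree $\nu$. The order of vanishing of any nonzero solution at a free boundary point is a frequency. Our object of study is the set $\cA_n$ of all frequencies in $\R^{n+1}$.

The planar case is classical (see \cite{FoSp}):
\[
\cA_1=\{2k,\ 2k-1+s,\ 2k-2+2s:\ k\ge1\}.
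\]
Adding a dummy variable shows that $\cA_n\subseteq\cA_{n+1}$. Describing $\cA_n$ for $n\ge 2$ is one of the main open problems of the subject, and it was conjectured that no further frequencies arise \cite{CSV, FR, FoSp}. For $s=1/2$, Franceschini and Savin \cite{FS2} disproved this. For each odd $\ell$ they found one frequency in $\cA_2\cap(\ell,\ell+1)$, whose distance to $\ell+1$ tends to zero as $\ell\to\infty$. These examples leave open whether high frequencies must stay close to the planar ones. For $s\neq1/2$ we know of no earlier counterexample.

We approach the problem through the work of Rudnick and Wigman \cite{RW} on the Robin spectrum of the hemisphere. They encode the boundary condition in the $m$-th angular sector by a secular function $S_m(\nu)$, which is a trigonometric factor times a slowly varying quotient of Gamma functions. From this they read off the clusters of eigenvalues, their ordering in $m$, and the exceptional behaviour at $m=\ell$. The same function governs the homogeneous solutions of \eqref{top}. Here the sectors are coupled by sign conditions, and the role of the secular equation is taken by the vanishing of a minimum over positive measures.

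\subsection{Clusters}
From now on $n\ge2$, and $\ell$ denotes an \emph{odd} positive integer. Set
\[
\delta_-=\max(0,2s-1),\qquad \delta_+=\min(1,2s),\qquad I=(\delta_-,\delta_+),
\]
so that $I=(0,1)$ for the Signorini problem. Every frequency outside $\Z\cup(2s+\Z)$ belongs to one of the clusters
\[
\cE_\ell(n)=\cA_n\cap(\ell+I).
\]
For $s=1/2$ this is the theorem of \cite{FS1}; see \cite{CC} for general $s$, and the remark in \S~\ref{sec:secular}. Each cluster contains exactly one planar frequency, namely $\ell+s$, and $\cE_1(n)=\{1+s\}$ by \cite{ACS, CSS}. All the other clusters are larger:

\begin{thm}\label{thm:clusters}
Let $0<s<1$. For each odd $m$ with $1\le m\le\ell$ there is a frequency $\nu_{\ell,m}\in\cE_\ell(2)$, belonging to a solution with $m$-fold rotational symmetry, so that
\begin{enumerate}[(a)]
\item $\nu_{\ell,m}<\nu_{\ell,m+2}$ whenever $\ell/2<m\le \ell-2$. In particular, $\#\cE_\ell(2)\ge(\ell+1)/4$.
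\item $\nu_{\ell,\ell}>\ell+s$ for all $\ell\geq3$.
\end{enumerate}
\end{thm}

Thus $\cA_2\ne\cA_1$ for every $s$, and the number of frequencies up to $X$ grows at least like $X^2$. The positions of these frequencies have an asymptotic profile:

\begin{prop}\label{prop:profile}
There is a continuous function $\omega:(0,1)\to I$, with $\omega(\xi)\to\delta_+$ as $\xi\to1$, such that
\[
\nu_{\ell,m}-\ell\to\omega(\xi)\qquad\text{if }\ \ell\to\infty,\quad m/\ell\to\xi\in(0,1).
\]
\end{prop}

The function $\omega$ is defined by the variational problem \eqref{model}.

\subsection{The limiting band}
Our main result determines the asymptotic shape of the \emph{entire} set of frequencies in $\R^3$.

\begin{thm}\label{thm:band}
Let $0<s<1$ and $\delta_*=\inf\omega$. As $\ell\to\infty$,
\[
\cE_\ell(2)-\ell\longrightarrow[\delta_*,\delta_+]
\]
in the Hausdorff distance. Moreover $\delta_-<\delta_*\le s$, and $\delta_*<1/2$ when $s=1/2$.
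\end{thm}

So for the Signorini problem in any dimension $n+1\ge3$, the frequencies taken modulo $2$ are dense in $[3/2,2]$. Proposition~\ref{prop:profile} also gives a counterpart of the Szeg\H{o} type theorem of \cite{RW}:

\begin{cor}\label{cor:Szego}
For every $h\in C[0,1]$,
\[
\lim_{\ell\to\infty}\frac2{\ell+1}\sum_{\substack{1\le m\le\ell\\ m\text{ odd}}}h(\nu_{\ell,m}-\ell)=\int_0^1h(\omega(\xi))\,d\xi .
\]
\end{cor}

\subsection{Frequency gaps}
We turn to the gaps at the two ends of a cluster,
\[
d^-_\ell(n)=\inf\cE_\ell(n)-(\ell+\delta_-),\qquad d^+_\ell(n)=(\ell+\delta_+)-\sup\cE_\ell(n).
\]
For $s=1/2$ they are the gap above an odd integer and the gap below an even one. Their positivity is due to Colombo, Spolaor and Velichkov \cite{CSV} for $d^+$ and to Savin and Yu \cite{SY} for $d^-$, with bounds depending on both $n$ and $\ell$; see also \cite{CV}, and \cite{CC} for general $s$. We find their true size.

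\begin{thm}\label{thm:gaps}
Let $0<s<1$ and $n\ge2$.
\begin{enumerate}[(a)]
\item With implied constants depending only on $n$ and $s$,
\[
d_\ell^-(n)\asymp1,\qquad d^+_\ell(n)\asymp\begin{cases}\ell^{-1/4},&s=1/2,\\ \ell^{-s},&s\ne1/2.\end{cases}
\]
\item For $s=1/2$ we have $d_\ell^+(2)\sim\big(4/(\pi^3\ell)\big)^{1/4}$ as $\ell\to\infty$.
\item There is $c(\ell,s)>0$ such that $d^\pm_\ell(n)\ge c(\ell,s)$ for all $n$.
\end{enumerate}
\end{thm}

\subsection{Dependence on the dimension}
Since the planar list is incomplete, one may ask whether the list in $\R^3$, or in some other fixed dimension, is complete. For the Signorini problem it is not:

\begin{thm}\label{thm:dimension}
Let $1/2\le s<1$ and $n\ge2$. For every sufficiently large $\ell$ there is $n'>n$ with $\sup\cE_\ell(n')>\sup\cE_\ell(n)$. In particular, $\cA_{n+1}\ne\cA_n$ for infinitely many $n$.
\end{thm}

Several questions remain. We have no closed formula for $\delta_*$. We do not know whether the clusters converge to an interval when $n\geq3$, nor whether Theorem~\ref{thm:dimension} holds for $s<1/2$.

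\section{The problem on the hemisphere}

\subsection{Basics}
As usual, \eqref{top} is understood variationally: $u$ lies locally in the Sobolev space $H^1$ with weight $|y|^{1-2s}$, has nonnegative trace, and
\begin{equation}\label{VI}
\int_{y>0}\nabla u\cdot\nabla w\;y^{1-2s}\ge0
\end{equation}
for all compactly supported $w$ in this space with $u+w\ge0$ on $\{y=0\}$.

Let $\Omega\subset\R^{n+1}$ be the upper unit hemisphere, with equator $\partial\Omega=S^{n-1}$. We divide the surface measures on both by the area of $\partial\Omega$. Let $\cH$ be the space $H^1(\Omega)$ with weight $y^{1-2s}$. We use the standard facts that $\cH$ embeds compactly in the weighted $L^2$ space, and that the trace maps $\cH$ onto $H^s(\partial\Omega)$. Set
\[
B_\nu(\phi,\psi)=\int_\Omega\big(\nabla\phi\cdot\nabla\psi-\lambda\phi\psi\big)y^{1-2s},\qquad\lambda=\nu(\nu+n-2s).
\]

\begin{lem}\label{lem:hemisphere}
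Let $\nu>0$ and let $\phi\in\cH$ have nonnegative trace. The even extension of $u=r^\nu\phi$ solves \eqref{top} if and only if
\begin{equation}\label{VI sphere}
B_\nu(\phi,\phi)=0,\qquad B_\nu(\phi,\psi)\ge0\ \text{ for all }\psi\in\cH\text{ with }\psi|_{\partial\Omega}\ge0 .
\end{equation}
\end{lem}

\begin{proof}
Multiplying $w$ by a cutoff with values in $[0,1]$ preserves admissibility. Since $n+2-2s>2$, Hardy's inequality therefore lets us restrict \eqref{VI} to $w$ vanishing near the origin. For these, integration by parts in $r$ shows that the left side of \eqref{VI} is a positive multiple of
\[
\int_0^\infty r^{\nu+n-1-2s}B_\nu\big(\phi,w(r\,\cdot)\big)\,dr .
\]
Taking $w=\chi(r)r^\nu(\psi-\phi)$ with $0\le\chi\le1$, we see that \eqref{VI} implies $B_\nu(\phi,\psi-\phi)\ge0$ for all $\psi$ with nonnegative trace. Taking $\psi=\phi+r^{-\nu}w(r\,\cdot)$ gives the converse. Since these $\psi$ form a cone, this condition is equivalent to \eqref{VI sphere}.
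\end{proof}

\subsection{Harmonics on the equator}
For a distribution $f$ on $\partial\Omega$, let $f_m$ be its component in the space of spherical harmonics of degree $m$, and put
\[
p_m(f)=\|f_m\|_{L^2}^2 .
\]
Thus $f\in H^s$ if and only if $\sum(1+m)^{2s}p_m(f)<\infty$. Denote the dimension of this space of harmonics by $D_m$, and its reproducing kernel by $D_mP_m(x\cdot x')$. Here $P_m$ is the Gegenbauer polynomial, normalized so that $|P_m|\le P_m(1)=1$ on $[-1,1]$. For a probability measure $\mu$ we have $p_0(\mu)=1$ and $p_m(\mu)\le D_m$.

\section{The secular function}\label{sec:secular}

Put $g(z)=\Gamma(z+s)/\Gamma(z)$. On $(0,\infty)$ this function is positive, increasing and strictly log-concave, because the digamma function is increasing and strictly concave. Also $g(z)\sim z^s$ as $z\to\infty$. Define
\begin{equation}\label{def Lambda}
\Lambda_m(\nu)=g\Big(\frac{m-\nu}2\Big)\,g\Big(\frac{m+\nu+n}2-s\Big),\qquad \Lambda f=\sum_{m\ge0}\Lambda_m(\nu)f_m .
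\end{equation}
For $n=2$ and $s=1/2$, the function $-2\Lambda_m(\nu)$ is the secular function $S_m(\nu)$ of \cite[\S3]{RW}. For $m>\nu$ the numbers $\Lambda_m(\nu)$ are positive and increasing in $m$, and they grow like $m^{2s}$.

\begin{thm}\label{thm:reduction}
Let $\nu>0$, $\nu\notin2s+\Z$. Then $\nu\in\cA_n$ if and only if there is a nonzero $f\in H^s(\partial\Omega)$ with
\begin{equation}\label{LCP}
f\ge0,\qquad\Lambda f\ge0,\qquad\sum_{m\ge0}\Lambda_m(\nu)p_m(f)=0 .
\end{equation}
Such an $f$ is the trace of a unique solution of degree $\nu$.
\end{thm}

\begin{proof}
Use $x$, with $|x|<1$, as a coordinate on $\Omega$. The equation associated with $B_\nu$ is
\[
\Delta_x\phi-(x\cdot\nabla)^2\phi-(n-2s)\,x\cdot\nabla\phi+\lambda\phi=0 .
\]
Let $Y$ be a homogeneous harmonic polynomial of degree $m$ on $\R^n$. For $\phi=Y(x)F(|x|^2)$ this becomes the hypergeometric equation with parameters
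\[
\alpha=\frac{m-\nu}2,\qquad\beta=\frac{m+\nu+n}2-s,\qquad\gamma=m+\frac n2=\alpha+\beta+s .
\]
The solution regular at the pole is $F={}_2F_1(\alpha,\beta;\gamma;\cdot)$. Gauss' connection formula \cite[15.8.4]{DLMF} gives
\[
F(1-y^2)=\frac{\Gamma(\gamma)\Gamma(s)}{\Gamma(\alpha+s)\Gamma(\beta+s)}F_1(y^2)+\frac{\Gamma(\gamma)\Gamma(-s)}{\Gamma(\alpha)\Gamma(\beta)}\,y^{2s}F_2(y^2),
\]
where $F_1,F_2$ are analytic near $0$ and equal to $1$ there. The first coefficient is nonzero, as $\nu\notin 2s+\Z$. Hence $\phi\in\cH$ has nonzero trace, and satisfies the Robin condition
\[
-\lim_{y\to0}y^{1-2s}\partial_y\phi=\kappa\Lambda_m(\nu)\,\phi|_{\partial\Omega},\qquad\kappa=\frac{2\Gamma(1-s)}{\Gamma(s)} .
\]

By separation of variables, $\lambda$ is therefore not a Dirichlet eigenvalue. By the Fredholm alternative, each $f\in H^s$ is the trace of a unique weak solution $\phi_f\in\cH$, depending continuously on $f$. Green's formula gives
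\begin{equation}\label{Green}
B_\nu(\phi_f,\psi)=\kappa\,\langle\Lambda f,\psi|_{\partial\Omega}\rangle,\qquad\psi\in\cH,
\end{equation}
first for finite sums of harmonics, and then for all $f$ by density.

If $\phi$ satisfies \eqref{VI sphere}, then testing with $\pm\psi$ of zero trace shows that $\phi=\phi_f$, where $f$ is its trace. Smooth nonnegative functions are dense among the nonnegative elements of $H^s$. So by \eqref{Green}, the conditions of Lemma~\ref{lem:hemisphere} for $\phi_f$ are exactly \eqref{LCP}.
\end{proof}

For $m<\nu$, the reflection formula gives
\begin{equation}\label{reflection}
g\Big(\frac{m-\nu}2\Big)=\frac{\sin\pi\frac{\nu-m}2}{\sin\pi(\frac{\nu-m}2-s)}\;g\Big(\frac{\nu-m}2+1-s\Big).
\end{equation}

\begin{remark}
Suppose $\nu\notin\Z\cup(2s+\Z)$. By \eqref{reflection}, $\Lambda_m<0$ exactly when $m<\nu$ and $\nu-m\in(0,2s)$ modulo $2$. If \eqref{LCP} holds, then integrating $\Lambda f\ge0$ gives $\Lambda_0>0$; this is the argument of \cite{FS1}. The last condition in \eqref{LCP} then forces $\Lambda_m<0$ for some odd $m$. Together these place $\nu$ in one of the intervals $\ell+I$.
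\end{remark}

For $\delta\in I$, both $\pi\delta/2$ and $\pi(s-\delta/2)$ lie in $(0,\pi/2)$. Set
\[
a(\delta)=\frac{\sin(\pi\delta/2)}{\sin\pi(s-\delta/2)},\qquad b(\delta)=\frac{\cos(\pi\delta/2)}{\cos\pi(s-\delta/2)},\qquad\rho(\delta)=\frac{a(\delta)}{b(\delta)} .
\]
Then $a$ is strictly increasing, $b$ is strictly decreasing, and $a(s)=b(s)=1$. The function $\rho$ is an increasing bijection from $I$ to $(0,\infty)$. At $\delta_+$ it has a simple pole if $s\ne1/2$. If $s=1/2$, then $a=1/b=\tan(\pi\delta/2)$ and the pole is double.

\begin{prop}\label{prop:secular}
Let $\nu=\ell+\delta$ with $\delta\in I$.
\begin{enumerate}[(a)]
\item For $m\le\ell$ we have $\Lambda_m=b\,w_m$ if $m$ is even and $\Lambda_m=-a\,w_m$ if $m$ is odd, where
\begin{equation}\label{w}
w_m=g\Big(\frac{\nu-m}2+1-s\Big)g\Big(\frac{\nu+m+n}2-s\Big)\asymp_{n,s}(\ell-m+1)^s\,\ell^s .
\end{equation}
\item For odd $m\le\ell-2$ we have $\Lambda_m<\Lambda_{m+2}<0$.
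\item Each $\Lambda_m(\nu)$ is strictly decreasing on $\ell+I$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) follows from \eqref{reflection}. For (b) we follow \cite[\S4]{RW}: the functional equation of $\Gamma$ gives
\[
\frac{\Lambda_{m+2}}{\Lambda_m}=1-\frac{2s(2m+n)}{(\nu-m)(\nu+m+n-2s)}<1,
\]
and both numbers are negative. For (c), let $\phi,\phi'$ be the solutions of degrees $\nu,\nu'$ whose trace is a given harmonic of degree $m$ and norm one. By \eqref{Green},
\[
\kappa\big(\Lambda_m(\nu)-\Lambda_m(\nu')\big)=(\lambda'-\lambda)\int_\Omega\phi\phi'\,y^{1-2s}.
\]
Letting $\nu'\to\nu$ shows that $d\Lambda_m/d\nu<0$.
\end{proof}

\section{Positive measures on the equator}

\subsection{A minimum problem}
Let $v=(v_m)_{m\ge0}$ be a real sequence of at most polynomial growth, with finitely many negative terms. Set
\[
Q_v(\mu)=\sum_{m\ge0}v_mp_m(\mu)\in(-\infty,\infty],\qquad q(v)=\inf_\mu Q_v(\mu),
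\]
where $\mu$ runs over the probability measures on $\partial\Omega$. Clearly $-\infty<q(v)\le v_0$. Part (c) below is the familiar link between copositive forms and complementarity problems, cf.\ \cite{CPS}.

\begin{lem}\label{lem:min}
\begin{enumerate}[(a)]
\item The infimum is attained.
\item Suppose $v^{(i)}\to v$ termwise, and for some fixed $M$ we have $v^{(i)}_m\ge0$ for all $i$ and all $m>M$. Then $q(v^{(i)})\to q(v)$.
\item If $q(v)=0$ and $\mu$ is a minimizer, then $\sum v_m\mu_m$ is a nonnegative distribution.
\end{enumerate}
\end{lem}

\begin{proof}
Probability measures form a weakly compact set, on which each $p_m$ is continuous. If $\mu^{(i)}\to\mu$ weakly and $v^{(i)}$ is as in (b), then Fatou's lemma for the terms $m>M$ gives $Q_v(\mu)\le\liminf Q_{v^{(i)}}(\mu^{(i)})$. This proves (a), and also $q(v)\le\liminf q(v^{(i)})$.

For the reverse inequality, convolve a minimizer of $Q_v$ with the probability kernel proportional to $(1+x\cdot x')^N$. This multiplies its components by numbers in $[-1,1]$, which vanish for $m>N$ and tend to $1$ as $N\to\infty$. By dominated convergence, for each $\epsilon>0$ we obtain a polynomial probability density $\mu$ with $Q_v(\mu)<q(v)+\epsilon$. For this $\mu$ the sums are finite, so $Q_{v^{(i)}}(\mu)\to Q_v(\mu)$. This proves (b).

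In (c), $Q_v\geq0$ on all nonnegative measures, by homogeneity. For smooth $\psi\ge0$ and $\epsilon>0$ we get
\[
0\le Q_v(\mu+\epsilon\psi)=2\epsilon\sum_m v_m\langle\mu_m,\psi_m\rangle+\epsilon^2Q_v(\psi).
\]
Now divide by $\epsilon$ and let $\epsilon\to0$.
\end{proof}

\subsection{Control by the low even modes}
The next lemma adapts Wiener's classical argument for positive definite functions to the sphere.

\begin{lem}\label{lem:Wiener}
There is a constant $C_n$ such that for all $\ell\ge1$ and every nonnegative measure $\mu$ on $S^{n-1}$,
\[
\sum_{m\le2\ell}p_m(\mu)\le C_n\sum_{\substack{m\le\ell/2\\ m\text{ even}}}p_m(\mu).
\]
\end{lem}

\begin{proof}
Let $\Phi$ be the $\mu\times\mu$ measure of the set of pairs at geodesic distance at most $1/\ell$. We compare both sides with $\Phi$. Bernstein's inequality for trigonometric polynomials gives
\begin{equation}\label{Bernstein}
P_m(\cos\theta)\ge1-m^2\theta^2/2 .
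\end{equation}

Let $V\asymp_n\ell^{1-n}$ be the measure of a cap of radius $1/(2\ell)$. Let $h(x)$ be the $\mu$-mass of such a cap centred at $x$, divided by $V$. By the Funk--Hecke formula, $h_m$ is $\mu_m$ times the mean of $P_m$ over the cap. For $m\le2\ell$ this mean is at least $1/2$, by \eqref{Bernstein}. Hence
\[
\sum_{m\le2\ell}p_m(\mu)\le4\|h\|^2\le4\Phi/V .
\]

Next let $K=\sum_{m\le\ell/4}D_mP_m$ and $D=K(1)\asymp_n\ell^{n-1}$. By \eqref{Bernstein}, $K(x\cdot x')\ge D/2$ for pairs at distance at most $1/\ell$. The kernel $K(x\cdot x')^2$ is nonnegative, has degree at most $\ell/2$, and has integral $D$ in $x'$. So it acts on harmonics of degree $m$ by a number $k_m$ with $|k_m|\le D$, and $k_m=0$ for $m>\ell/2$. Therefore
\begin{align*}
\frac{D^2}4\Phi&\le\iint\big(K(x\cdot x')^2+K(-x\cdot x')^2\big)\,d\mu(x)\,d\mu(x')\\
&=2\sum_{m\text{ even}}k_mp_m(\mu)\le2D\sum_{\substack{m\le\ell/2\\ m\text{ even}}}p_m(\mu).
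\end{align*}
The lemma follows, since $32/(VD)\ll_n1$.
\end{proof}

\section{Clusters: Proof of Theorem~\ref{thm:clusters}}\label{sec:clusters}

In this section and the next, $n=2$. The equator is then a circle, and $p_j(\mu)=2|\widehat\mu(j)|^2$ for $j\ge1$.

\subsection{The frequencies $\nu_{\ell,m}$}
For odd $m\le\ell$ and $\delta\in I$ put
\begin{equation}\label{qlm}
q_{\ell,m}(\delta)=\min_F\sum_{j\ge0}\Lambda_{jm}(\ell+\delta)\,p_j(F),
\end{equation}
the minimum being over probability measures $F$ on the circle. By Lemma~\ref{lem:min} this is continuous in $\delta$, and by Proposition~\ref{prop:secular}(c) it is strictly decreasing. Using $p_j\le2$ for the lower bound and $F=1+\cos\theta$ for the upper bound, we find
\[
b\,w_0-2a\sum_{\substack{k\le\ell\\ k\text{ odd}}}w_k\ \le\ q_{\ell,m}(\delta)\ \le\ b\,w_0-\tfrac12a\,w_m .
\]
For fixed $\ell$ the $w_k$ are bounded above and below on $I$, while $a/b$ runs from $0$ to $\infty$. Hence $q_{\ell,m}$ has exactly one zero $\delta_{\ell,m}\in I$. We define $\nu_{\ell,m}=\ell+\delta_{\ell,m}$.

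Let $F$ be a minimizer at $\delta_{\ell,m}$. The sum in \eqref{qlm} converges, so $F$ is a function in $H^s$. By Lemma~\ref{lem:min}(c), the function $f(\theta)=F(m\theta)$ satisfies \eqref{LCP}. Thus $\nu_{\ell,m}\in\cE_\ell(2)$ by Theorem~\ref{thm:reduction}, and the solution inherits the symmetry of $f$.

\subsection{Ordering within a cluster}

\begin{proof}[Proof of Theorem~\ref{thm:clusters}(a)]
Let $\ell/2<m\le\ell-2$, let $\nu=\nu_{\ell,m+2}$, and let $F$ be a corresponding minimizer, so that $\sum_j\Lambda_{j(m+2)}p_j(F)=0$. Only the coefficient with $j=1$ is negative, and $\Lambda_0>0$, so $p_1(F)>0$. Since $2m\ge\ell+1>\nu$, we have $\Lambda_{jm}\le\Lambda_{j(m+2)}$ for $j\ge2$. Also $\Lambda_m<\Lambda_{m+2}$ by Proposition~\ref{prop:secular}(b). Hence $q_{\ell,m}(\delta_{\ell,m+2})<0$, that is, $\delta_{\ell,m}<\delta_{\ell,m+2}$. Finally, the interval $(\ell/2,\ell]$ contains at least $(\ell+1)/4$ odd integers.
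\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clusters}(b)]
We must show that $q_{\ell,\ell}(s)>0$. Take $\nu=\ell+s$ and $z=1-s/2$. Since $a(s)=b(s)=1$,
\begin{gather*}
\Lambda_0=g(z+\ell/2)^2,\qquad|\Lambda_\ell|=g(z)g(z+\ell),\\
\Lambda_{2\ell}=g(z+\ell/2-1)\,g(z+3\ell/2).
\end{gather*}
Strict log-concavity gives $\Lambda_0>|\Lambda_\ell|$, and for $\ell\ge3$ monotonicity gives $\Lambda_{2\ell}>|\Lambda_\ell|$. A minimizer $F$ is a nonnegative function in $L^2$. The inner product of $F(\theta)$ and $F(\theta+\pi)$ is nonnegative, so $p_1(F)\le\sum_{j\text{ even}}p_j(F)$. Therefore
\[
q_{\ell,\ell}(s)\ge\big(\min(\Lambda_0,\Lambda_{2\ell})-|\Lambda_\ell|\big)\sum_{j\text{ even}}p_j(F)>0.\qedhere
\]
\end{proof}

\section{The limiting band}

\subsection{The model problem}
For $0<\xi\le1$ and $\delta\in I$ define
\[
W_j(\xi,\delta)=\begin{cases}
b(\delta)(1-j^2\xi^2)^s,&j\xi<1,\ j\text{ even},\\
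-a(\delta)(1-j^2\xi^2)^s,&j\xi<1,\ j\text{ odd},\\
(j^2\xi^2-1)^s,&j\xi\ge1,
\end{cases}
\]
and
\begin{equation}\label{model}
q_\infty(\xi,\delta)=\min_F\sum_{j\ge0}W_j(\xi,\delta)\,p_j(F).
\end{equation}
Each $W_j$ is continuous, so $q_\infty$ is continuous on $(0,1]\times I$ by Lemma~\ref{lem:min}(b). It is strictly decreasing in $\delta$, because $W_0=b$ is and no $W_j$ increases. For $\xi<1$ we have, as in \S~\ref{sec:clusters},
\[
b-2a/\xi\le q_\infty(\xi,\delta)\le b-\tfrac12a(1-\xi^2)^s .
\]
Hence $q_\infty(\xi,\cdot)$ has a unique zero $\omega(\xi)\in I$, which depends continuously on $\xi$. Since $q_\infty(1,\delta)=b(\delta)>0$ for every $\delta\in I$, we have $\omega(\xi)\to\delta_+$ as $\xi\to1$.

\begin{lem}\label{lem:asymp}
Fix $\delta\in I$. As $\ell\to\infty$, uniformly in $k$,
\[
(2/\ell)^{2s}\Lambda_k(\ell+\delta)=\begin{cases}W_k(1/\ell,\delta)+o(1),&k\le2\ell,\\ W_k(1/\ell,\delta)(1+o(1)),&k>2\ell.\end{cases}
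\]
\end{lem}

\begin{proof}
By \eqref{def Lambda} and \eqref{w}, $\Lambda_k$ is $b$, $-a$ or $1$ times a product $g(z)g(z')$, with positive arguments $z=|\ell-k|/2+O(1)$ and $z'=(\ell+k)/2+O(1)$. We always have $g(z')\sim((\ell+k)/2)^s$. If $k>2\ell$ then also $g(z)\sim((k-\ell)/2)^s$. If $k\le2\ell$ then $g(z)=(|\ell-k|/2)^s+o(\ell^s)$, because $g(z)\sim z^s$ at infinity and $g$ is bounded on bounded subsets of $(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:profile} and Corollary~\ref{cor:Szego}]
As $m$ is odd, $jm$ and $j$ have the same parity, so $W_{jm}(1/\ell,\delta)=W_j(m/\ell,\delta)$. Let $m/\ell\to\xi\in(0,1)$. By Lemma~\ref{lem:asymp}, $(2/\ell)^{2s}\Lambda_{jm}\to W_j(\xi,\delta)$ for each $j$, and for large $\ell$ all terms with $j>2/\xi$ are positive. Lemma~\ref{lem:min}(b) gives
\[
(2/\ell)^{2s}q_{\ell,m}(\delta)\to q_\infty(\xi,\delta).
\]
Applying this at $\delta=\omega(\xi)\pm\epsilon$ shows that $\delta_{\ell,m}\to\omega(\xi)$.

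The average in Corollary~\ref{cor:Szego} is the integral of the step function equal to $h(\delta_{\ell,m})$ on $[\frac{m-1}{\ell+1},\frac{m+1}{\ell+1})$. The corollary follows by bounded convergence.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:band}}
Every point of $(\delta_*,\delta_+)$ is a value of $\omega$. By Proposition~\ref{prop:profile}, its distance to $\cE_\ell(2)-\ell$ tends to zero. Passing to a finite net, we see that this holds uniformly on $[\delta_*,\delta_+]$.

It remains to exclude frequencies below the band, now with no assumption of symmetry. Let $\delta<\delta'<\delta_*$ be points of $I$, and put $c=(3/4)^s(b(\delta)-b(\delta'))>0$. The difference $W_k(1/\ell,\delta)-W_k(1/\ell,\delta')$ is always nonnegative, and is at least $c$ for even $k\le\ell/2$. The $W_k$ are uniformly bounded for $k\le2\ell$. So by Lemma~\ref{lem:asymp} there are $\epsilon_\ell,\epsilon_\ell'\to0$ such that for all $k$,
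\[
(2/\ell)^{2s}\Lambda_k(\ell+\delta)\ge(1-\epsilon_\ell)W_k(1/\ell,\delta')+c\,\mathbf 1_{k\le\ell/2,\ k\text{ even}}-\epsilon'_\ell\,\mathbf 1_{k\le2\ell}.
\]
Multiply by $p_k(F)$, where $F$ is any probability measure, and sum over $k$. The first term contributes a positive amount, since $\delta'<\omega(1/\ell)$. By Lemma~\ref{lem:Wiener}, the other two together contribute a positive amount once $C_2\epsilon'_\ell<c$. Hence $q_{\ell,1}(\delta)>0$ for large $\ell$, and then $q_{\ell,1}>0$ on all of $(\delta_-,\delta]$. This is incompatible with \eqref{LCP}, so there is no frequency in $(\ell+\delta_-,\ell+\delta]$. The convergence is proved.

Since $\ell+s\in\cE_\ell(2)$, we get $\delta_*\le s$. The inequality $\delta_*>\delta_-$ follows from Theorem~\ref{thm:gaps}(a), which is proved independently in \S~\ref{sec:gaps}. Finally let $s=1/2$, and take
\[
F=\tfrac1{26}\big|2+3e^{i\theta}+3e^{2i\theta}+2e^{3i\theta}\big|^2,\qquad\widehat F(1)=\tfrac{21}{26},\quad\widehat F(3)=\tfrac4{26}.
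\]
At $\xi=\delta=1/2$ we have $(W_0,W_1,W_2,W_3)=(1,-\sqrt3/2,0,\sqrt5/2)$. Thus
\[
q_\infty(\tfrac12,\tfrac12)\le\frac{676-441\sqrt3+16\sqrt5}{676}<0,
\]
and $\delta_*\le\omega(1/2)<1/2$. \qed

\section{Bounds for the gaps: Proof of Theorem~\ref{thm:gaps}}\label{sec:gaps}

Let $\nu=\ell+\delta\in\cE_\ell(n)$, let $f$ solve \eqref{LCP}, and put $\mu=\Lambda f$. Then both $f$ and $\mu$ are nonnegative measures of positive mass, and
\begin{equation}\label{two identities}
\sum_{m\ge0}\Lambda_m\,p_m(f)=0,\qquad\sum_{m\ge0}\frac{p_m(\mu)}{\Lambda_m}=0 .
\end{equation}
The first identity will control the lower gap, and the second the upper gap. In this section, $\sum_{\rm even}$ and $\sum_{\rm odd}$ denote sums over $0\le m\le\ell$ of the given parity.

\subsection{The order of the gaps}

\begin{proof}[Proof of Theorem~\ref{thm:gaps}(a)]
Dropping the terms $m>\ell$ in \eqref{two identities}, which are nonnegative, gives
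\begin{equation}\label{two inequalities}
\sum_{\rm even}w_mp_m(f)\le\rho\sum_{\rm odd}w_mp_m(f),\qquad
\rho\sum_{\rm even}\frac{p_m(\mu)}{w_m}\le\sum_{\rm odd}\frac{p_m(\mu)}{w_m}.
\end{equation}
By \eqref{w}, we have $\ell^s\ll w_m\ll\ell^{2s}$ for all $m\le\ell$, and $w_m\asymp\ell^{2s}$ for $m\le\ell/2$. Applying Lemma~\ref{lem:Wiener} to $f$ and to $\mu$, we conclude that
\begin{equation}\label{rho bounds}
1\ll_{n,s}\rho(\delta)\ll_{n,s}\ell^s\qquad\text{whenever }\ell+\delta\in\cE_\ell(n).
\end{equation}

Both bounds are attained in $\cE_\ell(2)\subseteq\cE_\ell(n)$. For the first, take the frequency $\ell+s$. For the second, take $\nu_{\ell,\ell}$. There $0=q_{\ell,\ell}\ge b\,w_0-2a\,w_\ell$, so
\[
\rho(\delta_{\ell,\ell})\ge\frac{w_0}{2w_\ell}\gg\ell^s .
\]
The claim follows, because $\rho$ increases from $0$ at $\delta_-$ to a pole at $\delta_+$, of order two if $s=1/2$ and of order one otherwise.
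\end{proof}

\subsection{The sharp constant}

\begin{proof}[Proof of Theorem~\ref{thm:gaps}(b)]
Here $n=2$, $s=1/2$ and $\rho=a^2=\tan^2(\pi\delta/2)$. It suffices to treat frequencies $\nu\ge\nu_{\ell,\ell}$, for which $\delta\to1$ by part (a). We have
\[
w_m=g\Big(\frac{\nu+1-m}2\Big)g\Big(\frac{\nu+1+m}2\Big),
\]
which decreases in $m$ by log-concavity. Moreover $w_0\sim\ell/2$, and $w_{\ell-2J}\sim g(J+1)\sqrt\ell$ for fixed $J\ge0$, where $g(1)=\sqrt\pi/2$. We claim that
\begin{equation}\label{rho asymp}
\rho\sim 2w_0/w_\ell\sim2\sqrt{\ell/\pi}.
\end{equation}
Since $1-\delta\sim2/(\pi\sqrt\rho)$, this will give the result.

For the lower bound we may take $\nu=\nu_{\ell,\ell}$. A minimizer $F$ in \eqref{qlm} satisfies
\[
b\,w_0+\sum_{j\ge2}\Lambda_{j\ell}\,p_j(F)=a\,w_\ell\,p_1(F).
\]
The right side is $O(\ell^{3/4})$ by \eqref{rho bounds}, while $\Lambda_{j\ell}\ge\Lambda_{2\ell}\gg\ell$. So $\sum_{j\ge2}p_j(F)\to0$. This means that $F\ge0$ is within $o(1)$, in $L^2$, of a function $1+\sqrt{2p_1(F)}\cos(\theta-\theta_0)$. Hence $p_1(F)\le1/2+o(1)$, and $\rho\ge(2-o(1))w_0/w_\ell$.

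For the upper bound put $N=(\ell+1)/2$ and
\[
P=\sum_{\rm even}p_m(\mu)=\sum_{|j|<N}|\widehat\mu(2j)|^2 .
\]
The numbers $|\widehat\mu(k)|^2$ are the Fourier coefficients of a nonnegative measure. Integrate against it the product of $1-\cos\ell\theta$ with the Fej\'er kernel $\sum_{|j|<N}(1-|j|/N)e^{2ij\theta}$. This gives
\[
\sum_{|j|<N}\Big(1-\frac{|j|}N\Big)|\widehat\mu(\ell+2j)|^2\le P .
\]
For fixed $J$ it follows that $\sum_{0\le j<J}p_{\ell-2j}(\mu)\le(2+o(1))P$. We bound the remaining odd modes by Lemma~\ref{lem:Wiener}. The second inequality in \eqref{two inequalities} then yields
\[
\frac{\rho P}{w_0}\le\frac{(2+o(1))P}{w_\ell}+\frac{C_2P}{w_{\ell-2J}} .
\]
Thus $\limsup\rho\,w_\ell/w_0\le2+C_2\,g(1)/g(J+1)$. Letting $J\to\infty$ proves \eqref{rho asymp}.
\end{proof}

\subsection{Bounds independent of the dimension}

\begin{proof}[Proof of Theorem~\ref{thm:gaps}(c)]
In this proof, constants depend only on $\ell$ and $s$. Let $G=g(\frac{\nu+n}2-s)$. The second factor in \eqref{def Lambda} is at least $G$, and is $O((1+m)^sG)$, uniformly in $n$. So for $m\le\ell$ we have $\Lambda_m\asymp bG$ if $m$ is even, and $-\Lambda_m\asymp aG$ if $m$ is odd. For $m>\ell$ we have $0<\Lambda_m\ll m^2G$, and also $\Lambda_m\gg G$ provided $\delta\le s$.

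If $\delta\le s$, set $(A,B,p_m)=(a,b,p_m(f))$. If $\delta>s$, set $(A,B,p_m)=(1/a,1/b,p_m(\mu))$. In both cases $A\le1$, and \eqref{two identities} gives
\begin{equation}\label{unified}
B\sum_{\rm even}p_m+\sum_{m>\ell}\frac{p_m}{m^2}\le CA\sum_{\rm odd}p_m .
\end{equation}
For $0<r<1$, the Poisson kernel $\sum r^mD_mP_m(-x\cdot x')$ is positive. Hence $\sum(-r)^mp_m\ge0$, and so
\[
\sum_{\rm odd}p_m\le r^{-\ell}\sum_{\rm even}p_m+\sum_{m>\ell}r^{m-\ell}p_m .
\]
Choose $r$ so small that $Cr^{m-\ell}\le m^{-2}$ for all $m>\ell$. Substituting in \eqref{unified} and using $p_0>0$, we obtain $B/A\le Cr^{-\ell}$. Since $B/A=\max(\rho,1/\rho)$, this confines $\delta$ to a compact subset of $I$ which does not depend on $n$.
\end{proof}

\section{Large dimensions}

In this section we prove Theorem~\ref{thm:dimension}. We first use the second identity in \eqref{two identities} to produce frequencies near the top of a cluster.

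\begin{lem}\label{lem:dual}
Let $\delta\in I$. Suppose that some nonnegative measure $\mu$ on $S^{n-1}$ satisfies $\sum_mp_m(\mu)/\Lambda_m(\ell+\delta)<0$. Then $\cE_\ell(n)$ contains a frequency larger than $\ell+\delta$.
\end{lem}

\begin{proof}
For $t\in I$ let $q^*(t)=q(v)$, where $v_m=1/\Lambda_m(\ell+t)$. By Lemma~\ref{lem:min}, $q^*$ is continuous, and by assumption $q^*(\delta)<0$. On the other hand,
\[
q^*(t)\ge\frac1{b\,w_0}-\frac1a\sum_{\substack{m\le\ell\\ m\text{ odd}}}\frac{D_m}{w_m},
\]
which is positive for $t$ close to $\delta_+$. So $q^*(t)=0$ for some $t>\delta$. Let $\mu^*$ be a minimizer there, and let $f=\sum_m\mu^*_m/\Lambda_m$. Then
\[
\sum_m|\Lambda_m|\,p_m(f)=\sum_m p_m(\mu^*)/|\Lambda_m|<\infty,
\]
so $f\in H^s$. By Lemma~\ref{lem:min}(c), $f\ge0$. Also $\Lambda f=\mu^*\ge0$ and $\sum\Lambda_mp_m(f)=q^*(t)=0$. Thus Theorem~\ref{thm:reduction} applies.
\end{proof}

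Our test measure is random. Let $H$ be the centred Gaussian spherical harmonic of degree $\ell$ on $S^{n-1}$ with covariance $P_\ell(x\cdot x')$. For $T>0$, let $\mu$ have density $\exp(\sqrt T H-T/2)$, and put $c_m=\E\,p_m(\mu)\ge0$. Then
\begin{equation}\label{covariance}
\E\,\mu(x)\mu(x')=e^{TP_\ell(x\cdot x')}=\sum_{m\ge0}c_mP_m(x\cdot x'),\qquad\sum_{m\ge0}c_m=e^T .
\end{equation}

\begin{lem}\label{lem:Schoenberg}
Fix $\ell$, $T$ and $m$. As $n\to\infty$, $c_m$ tends to the coefficient of $z^m$ in $\exp(Tz^\ell)$.
\end{lem}

\begin{proof}
The argument is Schoenberg's \cite{Sch}. For $n\ge3$, Laplace's formula reads $P_m(z)=\E\,(z+it\sqrt{1-z^2})^m$, where $t$ is a coordinate of a uniformly distributed point of $S^{n-2}$. As $n\to\infty$, $t\to0$ in probability. So for $|z|<1$ we have $P_m(z)\to z^m$, and
\[
\sup_{m\ge M}|P_m(z)|\le\E\,\big(z^2+(1-z^2)t^2\big)^{M/2}\to|z|^M .
\]
Together with \eqref{covariance}, this shows that every termwise subsequential limit $(c_m^*)$ satisfies $\sum c_m^*z^m=\exp(Tz^\ell)$ on $(-1,1)$.
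\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}]
By \eqref{rho bounds} there is $R=R(n,s)$ such that $\rho\le R\ell^s$ on $\cE_\ell(n)-\ell$, for all $\ell$. Let $\ell\ge3$, define $\delta\in I$ by $\rho(\delta)=R\ell^s$, and put $\nu=\ell+\delta$. Then $\nu\ge\sup\cE_\ell(n)$. It suffices to verify the hypothesis of Lemma~\ref{lem:dual} on $S^{n'-1}$ for some $n'$.

We work on $S^{n'-1}$ and let $n'\to\infty$, with $\ell$ and $T$ fixed. Put $G=g(\frac{\nu+n'}2-s)$. For each fixed $m$ we have $G/\Lambda_m\to1/g(\frac{m-\nu}2)$. For all $m\ge2\ell$ we have $G/\Lambda_m\le1/g(\frac{\ell-\delta}2)$. By Lemma~\ref{lem:Schoenberg}, $c_0\to1$, $c_\ell\to T$, and $c_m\to0$ for the other $m<2\ell$. Using \eqref{reflection}, we obtain
\[
\limsup_{n'\to\infty}\ aG\;\E\sum_m\frac{p_m(\mu)}{\Lambda_m}\le\frac{\rho}{g(\frac\nu2+1-s)}-\frac T{g(\frac\delta2+1-s)}+\frac{\rho\,b\,e^T}{g(\frac{\ell-\delta}2)} .
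\]
As $s\ge1/2$, we have $g(\frac\delta2+1-s)\le g(1)=\Gamma(1+s)\le1$. Since $\rho=R\ell^s$, the right side is therefore at most
\[
CR\,\big(1+b(\delta)e^T\big)-T,
\]
where $C$ depends only on $s$.

Take $T=3CR$. As $\ell\to\infty$ we have $\delta\to\delta_+=1$, and hence $b(\delta)\to0$. So the last expression is negative for all large $\ell$. For such $\ell$ and all large $n'$, some realization of $\mu$ has $\sum p_m(\mu)/\Lambda_m<0$, as required.
\end{proof}

\end{document}
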